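\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem*{Theorem*}{Theorem}

\newcommand\defn[1]{{\bf #1}}
\newcommand\calO{{\mathcal O}}
\newcommand\Car{{\mathcal C}}
\newcommand\calF{{\mathcal F}}
\newcommand\calG{{\mathcal G}}
\newcommand\calH{{\mathcal H}}
\newcommand\calJ{{\mathcal J}}
\newcommand\calN{{\mathcal N}}
\newcommand\calP{{\mathcal P}}
\newcommand\calU{{\mathcal U}}
\newcommand\calW{{\mathcal W}}
\newcommand\FF{{\mathbb F}}
\newcommand\pp{{\mathfrak p}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\divisor}{div}

\begin{document}
\pagestyle{plain}

\title{Frobenius splitting, secant varieties, and $p$-rank}
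\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $C$ be a smooth projective curve of genus $g$ in characteristic $p$,
  embedded by a complete linear system of degree at least $2g+2m-1$, and
  let $X_m$ be the affine cone over its variety of $m$-secant
  $(m-1)$-planes. We classify the Frobenius singularities of $X_m$,
  with no restriction on $p$ or on the curve.

  The cone is $F$-injective exactly when $C$ is ordinary, $F$-nilpotent
  exactly when $C$ has $p$-rank zero, $F$-rational exactly when $C$ is
  rational, and Frobenius split exactly when $C$ is rational or ordinary
  elliptic. This is the characteristic $p$ counterpart of the
  classification of [Ein-Niu-Park '20], with the same degree bound.

  We deduce it from a description of the Cartier operator on the canonical
  module of $X_m$. The main step is to show that the parameter test module
  equals the multiplier module in every characteristic, for which we use
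  Raynaud's theta divisor.
\end{abstract}

\maketitle

{\small
  \setcounter{tocdepth}{1}
  \tableofcontents
}

\section{Introduction, and the main statements}

Fix an algebraically closed field $k$ of characteristic $p>0$. On a smooth
variety over $k$, the rational forms of top degree carry an additive
operator $\Car$, the \defn{Cartier operator} \cite[section 1.3]{BK}. It
satisfies $\Car(f^p\alpha) = f\,\Car(\alpha)$, and in local coordinates
$$ \Car\left(z^a \bigwedge_i \frac{dz_i}{z_i}\right) =
\begin{cases}
  z^{a/p} \bigwedge_i dz_i/z_i & \text{if $p$ divides every $a_i$,}\\
  0 & \text{otherwise.}
\end{cases} $$
A smooth projective curve is \defn{ordinary} if $\Car$ is bijective on its
regular $1$-forms, and has \defn{$p$-rank zero} if $\Car$ is nilpotent on them.

The same operator measures singularities. Let $\Spec R$ be a normal
Cohen-Macaulay variety, and $\omega_R$ the module of top forms regular on
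its smooth locus. Call a submodule $N\subseteq \omega_R$ \defn{stable} if
$\Car(N)\subseteq N$. There is a smallest nonzero stable submodule, the
\defn{parameter test module} $\tau(\omega_R)$. The ring $R$ is
\begin{itemize}
\item \defn{$F$-rational} if $\tau(\omega_R)=\omega_R$,
\item \defn{$F$-injective} if $\Car(\omega_R)=\omega_R$,
\item \defn{$F$-nilpotent} if $\Car$ is nilpotent on $\omega_R/\tau(\omega_R)$,
\item \defn{Frobenius split} if there is an additive $\varphi:R\to R$ with
  $\varphi(f^ph)=f\varphi(h)$ and $\varphi(1)=1$.
\end{itemize}
The first three are the duals of the usual definitions by local cohomology
\cite{Smith,SrinivasTakagi}. All four properties pass to localizations and
hold at smooth points, and a split ring is $F$-injective. In this paper we
decide which of them hold for the secant varieties of a curve.

\subsection{Secant varieties of curves}

Let $C$ be a smooth connected projective curve of genus $g$, with
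canonical bundle $K$. Let $L$ be a line bundle of degree $d$, and put
$V=H^0(L)$, $n=\dim V$, $S=\Sym V$. An effective divisor $\xi$ has a
\defn{span} $\langle\xi\rangle := H^0(L(-\xi))^\perp \subseteq V^*$. The
\defn{$m$th secant cone} is
$$ X_m := \bigcup_{\deg\xi=m} \langle\xi\rangle \ \subseteq\ V^*, $$
with its reduced structure. Write $R_m$ for its coordinate ring. Thus $X_0$
is the origin and $X_1$ is the cone over $C$. Throughout, we fix $m\geq 1$
and assume
$$ d\geq 2g+2m-1 \qquad\text{and}\qquad n>2m. \eqno(*) $$
The second inequality only removes the case $g=0$, $d=2m-1$, in which
$X_m=V^*$. Note that $(*)$ for $m$ implies $(*)$ for each smaller index.

In characteristic $0$ the singularities are understood.

\begin{Theorem*}\cite[theorems 1.1 and 1.2]{ENP}
  Over an algebraically closed field of characteristic $0$, and assuming
  $(*)$, the secant variety ${\mathbb P}(X_m)$ is normal, arithmetically
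  Cohen-Macaulay, and Du Bois. It is a log terminal Fano variety if $g=0$,
  and a log canonical Calabi-Yau variety if $g=1$.
\end{Theorem*}

The degree bound cannot be lowered, as normality may then fail \cite{ENP}.
The affine cones are treated in \cite{ENP2}, and the finer Hodge theory
in \cite{CDOR}.

In characteristic $p$ we know of earlier results on the four properties in
two cases. The case $m=1$ is classical, and comes down to Tango's study of
Frobenius on $H^1$ of a negative line bundle \cite{Tango}. When $g=0$ the
$R_m$ are Hankel determinantal rings. These were shown in \cite{CMSV} to be
Frobenius split for every $p$ and $F$-rational for $p>m$, and the
question of their $F$-regularity is taken up in \cite{SinghZade}.

To use the definitions above we need the following. The proof in
\cite{ENP} averages over the symmetric group, so we supply one that does not.

\begin{Proposition}\label{prop:CM}
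  The ring $R_m$ is normal and Cohen-Macaulay, of dimension $2m$, and
  $X_m\setminus X_{m-1}$ is smooth.
\end{Proposition}

\subsection{The classification}

\begin{Theorem}\label{thm:classify}
  Assume $(*)$, with $p$ arbitrary. Then $R_m$ is
  \begin{enumerate}
  \item $F$-injective iff $C$ is ordinary,
  \item $F$-nilpotent iff $C$ has $p$-rank zero,
  \item $F$-rational iff $g=0$,
  \item Frobenius split iff $g=0$, or $g=1$ and $C$ is ordinary.
  \end{enumerate}
  When one of these properties fails, the locus where it fails is
  exactly $X_{m-1}$.
\end{Theorem}

For $m\geq2$, the last sentence shows that the same criteria govern the
local rings of the projective secant variety. In the elliptic case one
splitting serves for all the secant cones at once.

\begin{Corollary}\label{cor:elliptic}
  If $C$ is an ordinary elliptic curve and $d\geq3$, then $S$ has a
  Frobenius splitting that preserves the ideal of $X_j$ for every
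  $j\leq(d-1)/2$.
\end{Corollary}

Du Bois singularities are conjectured to have $F$-injective reduction at a
dense set of primes \cite{BST}, and curves to have ordinary reduction at a
dense set of primes \cite{MustataSrinivas}. For secant cones these sets
of primes agree.

\begin{Corollary}\label{cor:complex}
  Let $(C,L)$ be defined over ${\mathbb C}$ and satisfy $(*)$. Spread out
  $C$, $L$ and $X_m$ over a finitely generated subring of ${\mathbb C}$.
  At every closed point of a dense open subset of the base, the geometric
  fiber of $X_m$ is $F$-injective iff that of $C$ is ordinary.
\end{Corollary}

\subsection{The Cartier operator on the canonical module}

Let $C_m$ be the $m$th symmetric product of $C$, and
$$ Y_m := \{(\xi,\lambda)\in C_m\times V^* : \lambda\in\langle\xi\rangle\}. $$
This vector bundle over $C_m$ is the affine form of Bertram's resolution of
the secant variety \cite{Bertram}. Let $\tau_m := H^0(Y_m,\omega_{Y_m})$ be
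the \defn{multiplier module}, consisting of the forms that stay regular on
the resolution. In particular $\tau_0=k$.

For a variety reduced from characteristic $0$, the multiplier module and
the parameter test module agree once $p$ is large
\cite{Hara,MehtaSrinivas}, but they may differ at a given prime. For secant
cones they never differ.

\begin{Theorem}\label{thm:test}
  We have $\tau(\omega_{R_m})=\tau_m$, and $\Car(\tau_m)=\tau_m$.
\end{Theorem}

The rest of $\omega_{R_m}$ is built from the smaller secant cones and the
$1$-forms on $C$. Write $\Gamma^iW$ for the symmetric tensors in $W^{\otimes i}$.

\begin{Theorem}\label{thm:filtration}
  There are stable submodules
  $$ \omega_{R_m}=\Omega_0\supseteq\Omega_1\supseteq\cdots\supseteq
  \Omega_m=\tau_m\supseteq\Omega_{m+1}=0 $$
  and isomorphisms of $S$-modules
  $$ \Omega_j/\Omega_{j+1}\ \cong\ \tau_j\otimes_k\Gamma^{m-j}H^0(K), $$
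  under which $\Car$ becomes $\Car\otimes\Car^{\otimes(m-j)}$.
\end{Theorem}

Several of our tools come from the study of syzygies of curves. We write
exterior powers of a kernel bundle as direct images, following
\cite{Voisin,EL}, and use the Koszul complex of a subbundle as in
\cite[chapter 5]{Weyman}. Proposition \ref{prop:vanishing} part (2) is
a form of the vanishing theorem of \cite{Rathmann,ENP}, and the induction
through the ideal of $X_{m-1}$ in $X_m$ is that of \cite{ENP}.

\section{Symmetric products and their vector bundles}\label{sec:symmetric}

This section and the next hold in any characteristic, including $0$.

For a line bundle $F$ on $C$, let $E(F)$ be the rank $m$ bundle on $C_m$
with fibers $H^0(F|_\xi)$, and let $N(F):=\det E(F)$. Let $T(F)$ be the
descent of $F^{\boxtimes m}$ to $C_m$. We add a subscript $m$ when needed.
The following facts are standard.
\begin{itemize}
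\item $T$ is multiplicative in $F$, and $H^0(T_m(F))=\Gamma^mH^0(F)$.
\item $N(F\otimes F')=N(F)\otimes T(F')$, and $\omega_{C_m}=N(K)$.
\item Addition $C_i\times C_j\to C_{i+j}$ pulls $T_{i+j}(F)$ back to
  $T_i(F)\boxtimes T_j(F)$.
\item $T(\calO(x))=\calO(H_x)$, where $H_x=x+C_{m-1}$ is an ample divisor.
\end{itemize}
We extend the notation $H_x$ linearly to divisors $D$ on $C$, and write
$T(D)$ for $T(\calO(D))=\calO(H_D)$. Restriction to $H_x$ gives
\begin{equation}\label{eq:restrict}
  0\to T_m(F)\to T_m(F(x))\to T_{m-1}(F(x))\to0.
\end{equation}

\begin{Lemma}\label{lem:T}
  \begin{enumerate}
  \item If $H^1(F)=0$, then $T_m(F)$ has no higher cohomology.
  \item If $H^0(F)=0$, then $H^i(T_m(F))=0$ for $i\neq m$.
  \item If $H^1(F)=0$, then $N_m(F)$ has no higher cohomology, and the
    natural map $\bigwedge^mH^0(F)\to H^0(N_m(F))$ is an isomorphism.
  \item $H^i(T_m(K))=0$ for $i\geq2$. Pullback to $C_{m-1}\times C$,
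    followed by the K\"unneth projection, is an isomorphism
    $$ \kappa:\ H^1(T_m(K))\to H^0(T_{m-1}(K))\otimes H^1(K)=H^0(T_{m-1}(K)). $$
  \end{enumerate}
\end{Lemma}

\begin{proof}
  We use induction on $m$.

  (1) Since $H^1(F)=0$, evaluation at $x$ is a nonzero functional on
  $H^0(F(x))$. Contraction with a nonzero functional maps $\Gamma^m$ onto
  $\Gamma^{m-1}$, as one sees on orbit sums of basis tensors. So
  (\ref{eq:restrict}) is exact on global sections, and replacing $F$ by
  $F(x)$ does not change the higher cohomology. Now use Serre vanishing.

  (2) Adding general points to $F$, we reach a bundle $F'$ with no
  cohomology. By (1), $T_m(F')$ has none either. Remove the points one
  at a time, using (\ref{eq:restrict}).

  (3) The vanishing is Serre dual to (2) for $K\otimes F^{-1}$. The map is
  injective, since on $C^m$ it becomes the usual embedding of $\bigwedge^m$
  in the $m$th tensor power. The formula
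  $\chi(T_m(F'))=\binom{\chi(F')+m-1}{m}$ holds for nonspecial $F'$ by (1),
  and then for all $F'$ by (\ref{eq:restrict}). Taking
  $F'=K\otimes F^{-1}$ gives $h^0(N_m(F))=\binom{h^0(F)}{m}$.

  (4) Use (\ref{eq:restrict}) with $F=K$. The bundle $K(x)$ is nonspecial,
  and all its sections vanish at $x$. This gives the vanishing, and shows
  that the connecting map
  $\partial:H^0(T_{m-1}(K(x)))\to H^1(T_m(K))$ is an isomorphism.
  If $\xi'\in C_{m-1}$ does not contain $x$, the map $y\mapsto\xi'+y$ pulls
  (\ref{eq:restrict}) back to the residue sequence
  $0\to K\to K(x)\to k\to0$, whose connecting map is nonzero. Hence
  $\kappa\partial(\sigma)$ vanishes at $\xi'$ only if $\sigma$ does. So
  $\kappa$ is injective, and its source and target have the same dimension.
\end{proof}

By $(*)$, the map $V\to H^0(L|_\xi)$ is onto whenever $\deg\xi\leq2m$. So
on $C_m$ we have an exact sequence of vector bundles
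$$ 0\to M\to V\otimes\calO\to E(L)\to0. $$
The rank of $M$ is $r:=n-m$, and $(*)$ says that
\begin{equation}\label{eq:rank}
  r\geq g+m \qquad\text{and}\qquad r>m.
\end{equation}
Also $\bigwedge^rM\cong N(L)^{-1}$.

\begin{Proposition}\label{prop:vanishing}
  Let $l\geq1$.
  \begin{enumerate}
  \item $H^i(\bigwedge^lM)=0$ for $i<m$. There are maps
    $\vartheta_D:\bigwedge^lM\to T(-D)$, one for each $D\in C_l$, such that
    $$ H^m\left(\textstyle\bigwedge^lM\right)\to\prod_{D\in C_l}H^m(T(-D)) $$
    is injective.
  \item $H^i(\bigwedge^lM\otimes T(K))=0$ if $i<m$ and $i\leq l-g$.
  \end{enumerate}
\end{Proposition}

\begin{proof}
  Let $\calN$ be the line bundle on $C_m\times C_l$ whose fiber at $(\xi,D)$
  is $\det H^0(L(-\xi)|_D)$. It restricts to $N_l(L(-\xi))$ on
  $\{\xi\}\times C_l$, and to $T_m(-D)$ on $C_m\times\{D\}$. Evaluation on
  $D$ gives a map $pr_1^*\bigwedge^lM\to\calN$, and we let $\vartheta_D$ be
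  its restriction to $C_m\times\{D\}$.

  By lemma \ref{lem:T} part (3) and base change, this map identifies
  $\bigwedge^lM$ with $Rpr_{1*}\calN$. Hence for any $F$,
  $$ H^i\left(C_m,\textstyle\bigwedge^lM\otimes T(F)\right)
  ={\mathbb H}^i(C_l,\calP),
  \qquad \calP:=Rpr_{2*}(\calN\otimes pr_1^*T(F)). $$
  Locally $\calP$ is a complex $P^0\to\cdots\to P^m$ of free modules, and
  its fiber at $D$ computes the cohomology of $T_m(F(-D))$.

  (1) Take $F=\calO$. By lemma \ref{lem:T} part (2), $\calP$ is a vector
  bundle placed in degree $m$, with fibers $H^m(T(-D))$. This gives the
  vanishing. It also identifies $H^m(\bigwedge^lM)$ with the sections of that
  bundle, and a section is determined by its values.

  (2) Take $F=K$. By the same lemma, the sheaves $\calH^i(\calP)$ with $i<m$
  are supported on $\{D:H^0(K(-D))\neq0\}$. A canonical divisor has finitely
  many subdivisors, so this locus is empty or has codimension at least
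  $l-g+1$. Suppose that $i<m$ is least with $\calH^i(\calP)\neq0$. Locally
  this sheaf is a submodule of the cokernel of $P^{i-1}\to P^i$, which has
  projective dimension at most $i$. By the Auslander-Buchsbaum formula its
  associated points have codimension at most $i$. Hence $i\geq l-g+1$, and
  the claim follows.
\end{proof}

\section{The rank stratification of the resolution}\label{sec:strata}

Write $Y=Y_m$, the relative spectrum of $\Sym E(L)$ over $C_m$, and let
$\pi:Y\to X_m$ be the projection, a proper map. We use one name for a
bundle on $C_m$ and its pullback to $Y$. Everything is graded by scaling
$\lambda$, with $V$ in degree $1$.

A point $(\xi,\lambda)\in Y$ defines a pairing
$$ H^0(\calO_\xi)\times H^0(L|_\xi)\to k,\qquad (f,s)\mapsto\lambda(fs). $$
Its rank is the degree of the smallest divisor $\xi_\lambda\leq\xi$ whose
span contains $\lambda$. Since $L$ separates divisors of degree $2m$, we
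have $\langle\xi\rangle\cap\langle\xi'\rangle=\langle\xi\cap\xi'\rangle$
for $\xi,\xi'\in C_m$. So $\xi_\lambda$ depends only on $\lambda$.

Let $Z_j\subseteq Y$ be the reduced locus where the rank is at most $j$.
As a set it is $\pi^{-1}(X_j)$. It is the image of the finite map
$$ \nu_j:Y_j\times C_{m-j}\to Y,\qquad
((\eta,\lambda),\eta')\mapsto(\eta+\eta',\lambda), $$
so it is irreducible. We write $Z$ for the divisor $Z_{m-1}$, and also for
the corresponding divisor on any $Y_j$ (empty when $j=0$).

\begin{Lemma}\label{lem:birational}
  The map $\pi$ restricts to an isomorphism
  $Y\setminus Z\to X_m\setminus X_{m-1}$.
\end{Lemma}

\begin{proof}
  It is proper and bijective, so it suffices to show that its differential
  is injective. A vector in the kernel at $(\xi,\lambda)$ is a tangent
  vector $v:\calO(-\xi)|_\xi\to\calO_\xi$ to $C_m$ with $\lambda(v(s))=0$
  for all $s\in H^0(L(-\xi))$. These $s$ surject onto $L(-\xi)|_\xi$, so
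  $\lambda$ kills the submodule $v(L(-\xi)|_\xi)$ of $L|_\xi$. As the
  pairing is nondegenerate, $v=0$.
\end{proof}

Over the locus of reduced divisors, $Y$ has \'etale local coordinates
$x_1,\ldots,x_m$, $t_1,\ldots,t_m$. Here $x_i$ is a coordinate on $C$ at
the $i$th point of $\xi$, and $\lambda(s)=\sum_it_i\,s(x_i)$ in a
trivialization of $L$. In these coordinates $Z_j$ is the locus where at
most $j$ of the $t_i$ are nonzero.

The determinant of the pairing is a map $A:=N(\calO)\otimes N(L)\to\calO_Y$
of degree $m$. It vanishes exactly on $Z$, and in the coordinates above it
is $t_1\cdots t_m$. So it identifies $A$ with $\calO(-Z)$. Since
$\omega_Y=N(K)\otimes N(L)$, with generators also in degree $m$, we get a
graded isomorphism
$$ \calW_m:=\omega_Y(Z)\ \cong\ T(K). $$
Fixing a sign, it takes $dx_1\otimes\cdots\otimes dx_m$ to
$\bigwedge_i(dx_i\wedge dt_i/t_i)$.

Let $J_m:=H^0(Y,\calO(-Z))$.

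\begin{Lemma}\label{lem:generation}
  The sheaves $\calO(-Z)$ and $\omega_Y$ have no higher cohomology. The
  $S$-modules $J_m$ and $\tau_m$ are generated by their parts of degree
  $m$, which are $H^0(C_m,A)$ and $H^0(C_m,N(K)\otimes N(L))$.
\end{Lemma}

\begin{proof}
  On $C_m\times V^*$, the sheaf $\calO_Y$ has a Koszul resolution with terms
  $\bigwedge^bM\otimes S(-b)$. So if $B$ is a line bundle on $C_m$ with
  $$ H^i\left(\textstyle\bigwedge^bM\otimes B\right)=0
  \qquad\text{whenever } \max(b,1)\leq i\leq m, $$
  then $B$ has no higher cohomology on $Y$, and $H^0(Y,B)$ is generated by
  $H^0(C_m,B)$. For $B=N(K)\otimes N(L)$ and $B=A$, the displayed group is
  Serre dual to
  $$ H^{m-i}\left(\textstyle\bigwedge^{r-b}M\right)\qquad\text{and}\qquad
  H^{m-i}\left(\textstyle\bigwedge^{r-b}M\otimes T(K)\right) $$
  respectively. By (\ref{eq:rank}) we have $r-b\geq1$ and $m-i\leq r-b-g$,
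  so proposition \ref{prop:vanishing} applies.
\end{proof}

Let $\calJ_j\subseteq\calO_Y$ be the ideal of $Z_{j-1}$. Thus
$\calJ_0=\calO_Y$, $\calJ_m=\calO(-Z)$, and $\calJ_{m+1}=0$.

\begin{Lemma}\label{lem:layers}
  For $0\leq j\leq m$, pullback along $\nu_j$ gives an isomorphism
  $$ \calJ_j/\calJ_{j+1}\ \cong\
  \nu_{j*}\left(\calO_{Y_j}(-Z)\boxtimes\calO_{C_{m-j}}\right). $$
\end{Lemma}

\begin{proof}
  The map is defined because $\nu_j$ takes the reduced divisor
  $Z\times C_{m-j}$ into $Z_{j-1}$. It is injective because $Z_j$ is the
  image of $\nu_j$.

  Surjectivity is local on $C_m$. Near the support of a given $\xi_0$,
  trivialize $L$ and choose a function $z$ that embeds $\xi_0$ in the affine
  line. For $\xi$ in an affine neighborhood $\calU$ of $\xi_0$ we then have
  $\calO_\xi=k[z]/(Q_\xi)$ with $Q_\xi$ monic. The preimage of $\calU$ in
  $C_j\times C_{m-j}$ is the scheme of monic degree $j$ factors $Q_\eta$ of
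  $Q_\xi$. Its coordinate ring is generated over that of $\calU$ by the
  coefficients of $Q_\eta$, so is spanned by the Schur polynomials $s_\mu$
  in the roots of $Q_\eta$. The fiber coordinates $\lambda(z^a)$ on $Y_j$
  come from $Y$. Hence the $s_\mu$ generate $\nu_{j*}\calO$ as an
  $\calO_Y$-module over $\calU$.

  For $0\leq a_1<\cdots<a_j$, consider the Hankel minor
  $$ \det\left(\lambda(z^{a_u+v-1})\right)_{u,v=1,\ldots,j}. $$
  It vanishes where the rank is less than $j$, so it lies in $\calJ_j$. In
  $\det\calO_\eta$ we have
  $z^{a_1}\wedge\cdots\wedge z^{a_j}
  =s_\mu\cdot1\wedge z\wedge\cdots\wedge z^{j-1}$,
  where $\mu$ has parts $a_u-u+1$. So the minor pulls back to $s_\mu$
  times the equation of $Z\subseteq Y_j$. Every $s_\mu$ occurs this way.
\end{proof}

\section{Proofs of proposition \ref{prop:CM} and theorem \ref{thm:filtration}}

The dimension and the smoothness in proposition \ref{prop:CM} follow from
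lemma \ref{lem:birational}. For the rest we use induction on $m$, starting
from $R_0=k$.

\begin{proof}[Proof of normality]
  We show that $R_m=H^0(Y,\calO)$, which is normal since $Y$ is smooth.

  First, no nonzero form of degree $m$ vanishes on $X_m$. To see this,
  choose a basis of $V^*$ inside $X_1$. Then $X_m$ contains all
  $m$-dimensional coordinate subspaces, and a monomial of degree $m$
  involves at most $m$ coordinates.

  Next we claim that
  \begin{equation}\label{eq:count}
    \sum_{j=1}^m\dim(J_j)_m=\dim S_m.
  \end{equation}
  By lemma \ref{lem:generation}, the $j$th summand is
  $\chi(C_j,A\otimes\Sym^{m-j}E(L))$. The pair $(C,L)$ lifts to the Witt
  vectors and Euler characteristics are constant in the lift, so we may
  check (\ref{eq:count}) in characteristic $0$. There each $R_j$ is normal
  by the theorem of \cite{ENP} quoted above. So $R_j=H^0(Y_j,\calO)$ and
  $J_j=\ker(R_j\to R_{j-1})$, and the sum telescopes to
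  $\dim(R_m)_m=\dim S_m$.

  By lemma \ref{lem:layers}, the left side of (\ref{eq:count}) is an upper
  bound for $\dim H^0(Y,\calO)_m$. Hence $H^0(Y,\calO)_m=S_m$. As $J_m$ is
  generated in degree $m$, it follows that $J_m\subseteq R_m$. Finally,
  pullback along $\nu_{m-1}$ embeds $H^0(Y,\calO)/J_m$ in
  $H^0(Y_{m-1}\times C,\calO)=R_{m-1}$, onto which $S$ surjects. So
  $H^0(Y,\calO)=R_m$.
\end{proof}

In particular we have an exact sequence
\begin{equation}\label{eq:J}
  0\to J_m\to R_m\to R_{m-1}\to0.
\end{equation}
Now put $\calF_j:=\calJ_j\calW_m$ and $\Omega_j:=H^0(Y,\calF_j)$. Tensoring
lemma \ref{lem:layers} with $T(K)$ gives
\begin{equation}\label{eq:G}
  \calG_j:=\calF_j/\calF_{j+1}\ \cong\
  \nu_{j*}\left(\omega_{Y_j}\boxtimes T_{m-j}(K)\right).
\end{equation}
So by lemma \ref{lem:generation},
$H^i(\calG_j)=\tau_j\otimes H^i(T_{m-j}(K))$.

\begin{Lemma}\label{lem:W}
  We have $H^i(Y,\calW_m)=0$ for $i\geq2$, and
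  $H^1(Y,\calW_m)\cong H^0(Y_{m-1},\calW_{m-1})$ as graded $S$-modules.
  Each map $\Omega_j\to H^0(\calG_j)$ is onto.
\end{Lemma}

\begin{proof}
  By lemma \ref{lem:T} part (4), no $\calG_j$, and hence no $\calF_j$, has
  cohomology in degree $2$ or more. Let $\calF'_j,\calG'_j$ be the
  corresponding sheaves on $Y_{m-1}$, taken to be zero for $j\geq m$.
  Pullback along $\nu_{m-1}$ maps $\calF_j$ to $\calF'_j\boxtimes K$.
  Following it by the K\"unneth projection, we obtain a commutative diagram
  with exact rows
  $$ \begin{array}{ccccccccc}
    && H^1(\calF_{j+1})&\to&H^1(\calF_j)&\to&H^1(\calG_j)&\to&0\\
    && \downarrow&&\downarrow&&\downarrow\\
    0&\to&H^0(\calF'_{j+1})&\to&H^0(\calF'_j)&\to&H^0(\calG'_j).
  \end{array} $$
  The right vertical map is $1\otimes\kappa$ for $j<m$, and is $0\to0$ for
  $j=m$. So it is an isomorphism. By descending induction on $j$, so is the
  left one. It follows that the middle one is an isomorphism, and that
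  $H^1(\calF_{j+1})\to H^1(\calF_j)$ is injective. The former gives the
  description of $H^1(\calW_m)$ when $j=0$, and the latter gives the
  surjectivity.
\end{proof}

\begin{proof}[Proof of the remainder of proposition \ref{prop:CM}]
  Let $c=n-2m$, and abbreviate $\Ext^i_S(-,\omega_S)$ to $\Ext^i(-)$. We
  include in the induction the statement that
  $\Ext^c(R_m)\cong H^0(Y,\calW_m)$ as graded modules.

  Since $\calO(-Z)$ has no higher cohomology, duality for the proper map
  $Y\to V^*$ gives $\Ext^{c+i}(J_m)=H^i(Y,\calW_m)$. By induction,
  $\Ext^i(R_{m-1})$ vanishes unless $i=c+2$. So (\ref{eq:J}) and lemma
  \ref{lem:W} give $\Ext^c(R_m)\cong H^0(Y,\calW_m)$, the vanishing of
  $\Ext^i(R_m)$ for $i>c+2$, and an exact sequence
  $$ 0\to\Ext^{c+1}(R_m)\to H^1(Y,\calW_m)\to\omega_{R_{m-1}}
  \to\Ext^{c+2}(R_m)\to0. $$
  By lemma \ref{lem:W} the middle map is an endomorphism of
  $\omega_{R_{m-1}}$ of degree $0$, so it is a scalar. At the generic point
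  of $X_{m-1}$ the ring $R_m$ is normal of dimension $2$, hence
  Cohen-Macaulay, so the scalar is not zero. Therefore both outer terms
  vanish.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:filtration}]
  We have just seen that $\Omega_0$ is a canonical module of $R_m$, so it is
  reflexive. Its inclusion in $\omega_{R_m}=H^0(Y\setminus Z,\omega_Y)$ is an
  isomorphism off $X_{m-1}$, which has codimension $2$. Hence
  $\Omega_0=\omega_{R_m}$. Also $\Omega_m=\tau_m$, and lemma \ref{lem:W}
  gives $\Omega_j/\Omega_{j+1}=\tau_j\otimes\Gamma^{m-j}H^0(K)$.

  The reduced divisors are dense in each $Z_j$, so the statements about
  $\Car$ can be checked in the coordinates $x_i,t_i$. There $\Car$ takes
  $t^a\alpha\wedge\bigwedge_idt_i/t_i$, for $\alpha$ a top form in the
  $x_i$, to $t^{a/p}\,\Car(\alpha)\wedge\bigwedge_idt_i/t_i$ or to zero. A
  form lies in $\calF_j$ iff each of its monomials $t^a$ involves at least
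  $j$ variables. So $\Omega_j$ is stable.

  After pulling back to $Y_j\times C^{m-j}$, the map $\calF_j\to\calG_j$ is
  the residue along $t_{j+1}=\cdots=t_m=0$. By the same formula this
  commutes with $\Car$. The Cartier operator on $Y_j\times C^{m-j}$ is
  $\Car\otimes\Car^{\otimes(m-j)}$.
\end{proof}

\section{Proof of theorem \ref{thm:test}}

A rational $1$-form $\theta$ on $C$ defines a rational section
$\theta^{\boxtimes m}$ of $T(K)$, hence a rational form
$$ [\theta]:=\bigwedge_{i=1}^m\left(\theta(x_i)\wedge\frac{dt_i}{t_i}\right) $$
on $Y$. As a section of $\calW_m$, its divisor is the pullback of
$H_{\divisor\theta}$. Moreover
\begin{equation}\label{eq:bracket}
  \Car[\theta]=[\Car\theta].
\end{equation}
We will generate $\tau_m$ by forms $f[\theta]$, chosen so that the poles
needed to solve $\Car^e\theta'=\theta$ on the curve are cancelled by
$f^{p^e}$. The next lemma provides the generators.

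Let $r':=g-1+r-m$. By (\ref{eq:rank}), $r'\geq2g-1$ and $r'\geq g$.

\begin{Lemma}\label{lem:span}
  Let $\calU\subseteq C_{r'}$ be a nonempty open set. Then
  $H^0(C_m,N(K)\otimes N(L))$ is spanned by sections each of which vanishes
  on $H_{D'}$ for some $D'\in\calU$.
\end{Lemma}

\begin{proof}
  Apply proposition \ref{prop:vanishing} part (1) with $l=r$. Each
  $\vartheta_D$ is then a section of $N(L)\otimes T(-D)$, and the Serre dual
  of the injectivity statement is
  $$ H^0(N(K)\otimes N(L))=\sum_{D\in C_r}\vartheta_D\cdot H^0(N(K(D))). $$
  By lemma \ref{lem:T} part (3), $H^0(N(K(D)))=\bigwedge^mH^0(K(D))$, and
  $H^0(K(D))$ has dimension $g-1+r=r'+m$.

  Fix $D$ and choose $r'+m$ general points of $C$. Then every $r'$ of them
  form a divisor in $\calU$, and $H^0(K(D))$ has a basis whose $i$th member
  vanishes at all of the points but the $i$th. Any $m$ members of this basis
  lie in $H^0(K(D-D'))$, where $D'\in\calU$ is the sum of the other $r'$
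  points. So their wedge is a section of
  $N(K(D-D'))=N(K(D))\otimes\calO(-H_{D'})$.
\end{proof}

The solving is done by the following result, which holds for every curve,
ordinary or not. Here $B$ is the kernel of $\Car:F_*K\to K$, with $F$ now
the Frobenius map.

\begin{Theorem*}[Raynaud {\cite[section 4.1]{Raynaud}}]
  For a general line bundle $P$ of degree $0$ on $C$,
  $H^0(B\otimes P)=H^1(B\otimes P)=0$.
\end{Theorem*}

\begin{Lemma}\label{lem:raynaud}
  Fix $e\geq1$ and $a\geq0$. If $G$ is a divisor whose class in $\Pic^a(C)$
  is general, then $\Car^e:H^0(K(p^eG))\to H^0(K(G))$ is onto.
\end{Lemma}

\begin{proof}
  Adding a point to $P$ preserves the vanishing of $H^1(B\otimes P)$, so
  this vanishing holds for general $P$ of any degree $\geq0$. Multiplication
  by $p^i$ maps $\Pic^a$ onto $\Pic^{p^ia}$. So for general $G$ we have
  $H^1(B(p^iG))=0$ for $0\leq i<e$, and each map
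  $\Car:H^0(K(p^{i+1}G))\to H^0(K(p^iG))$ is onto.
\end{proof}

\begin{Proposition}\label{prop:deep}
  For every $e\geq1$,
  $$ \tau_m=\Car^e\left(H^0(Y,\calW_m(-p^eZ))\right). $$
\end{Proposition}

\begin{proof}
  Let $q=p^e$. The right side is an $S$-submodule of $\tau_m$, because
  $\Car$ preserves regular forms. Since $r'\geq g$, the map
  $C_{r'}\to\Pic^{r'}(C)$ is onto, and $r'-(2g-2)>0$. So there is a nonempty
  open set $\calU\subseteq C_{r'}$ such that for $D'\in\calU$, lemma
  \ref{lem:raynaud} applies to the class of $D'-K$.

  By lemmas \ref{lem:generation} and \ref{lem:span}, it is enough to treat
  a nonzero $\alpha\in\tau_m$ that vanishes on the pullback of $H_{D'}$, for
  some $D'\in\calU$. As a section of $\calW_m$, its divisor is at least
  $Z+H_{D'}$.

  Pick a nonzero rational $1$-form $\theta$ on $C$, and let
  $G=D'-\divisor\theta$. Then $\theta\in H^0(K(G))$, so
  $\theta=\Car^e\theta'$ for some $\theta'\in H^0(K(qG))$. The rational
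  function $f=\alpha/[\theta]$ on $Y$ has $\divisor f\geq Z+H_G$. So the
  divisor of the section $f^q[\theta']$ of $\calW_m$ is at least
  $$ qZ+qH_G+H_{\divisor\theta'}\ \geq\ qZ. $$
  By (\ref{eq:bracket}), $\Car^e(f^q[\theta'])=f[\theta]=\alpha$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:test}]
  The module $\tau_m$ is stable, and is nonzero since $\pi$ is birational.
  Proposition \ref{prop:deep} with $e=1$ shows that $\Car(\tau_m)=\tau_m$.
  We must show that any nonzero stable $N\subseteq\omega_{R_m}$ contains
  $\tau_m$.

  Since smooth points are $F$-rational, $\omega_{R_m}/N$ is supported on
  $X_{m-1}$. So $J_m^a\,\omega_{R_m}\subseteq N$ for some $a$. As $\pi$ is
  proper, $\bigoplus_bH^0(Y,J_m^b\calW_m)$ is finitely generated over
  $\bigoplus_bJ_m^b$ \cite[3.3.2]{EGA}. Hence for some $b$,
  $$ H^0(Y,J_m^b\calW_m)\subseteq J_m^aH^0(Y,\calW_m)\subseteq N. $$
  The ideal $J_m^b\calO_Y$ vanishes only on $Z$, so it contains
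  $\calO(-p^eZ)$ for large $e$. Now proposition \ref{prop:deep} gives
  $\tau_m\subseteq\Car^e(N)\subseteq N$.
\end{proof}

\section{Proofs of theorem \ref{thm:classify} and corollaries
  \ref{cor:elliptic} and \ref{cor:complex}}

Let $\pp\subseteq R_m$ be the prime ideal of $X_{m-1}$. All four properties
hold off $X_{m-1}$ and pass to localizations. So when the condition on $C$
fails, it suffices to show that the property fails for $(R_m)_\pp$.

\begin{proof}[Proof of theorem \ref{thm:classify}, parts (1)--(3)]
  By theorem \ref{thm:test}, $\Car$ is onto on each $\tau_j$, and
  $\omega_{R_m}/\tau(\omega_{R_m})=\Omega_0/\Omega_m$. Consider the layers
  $\tau_j\otimes\Gamma^{m-j}H^0(K)$ of theorem \ref{thm:filtration}. If $C$
  is ordinary, $\Car$ is onto on every layer, hence on $\omega_{R_m}$. If
  $C$ has $p$-rank zero, $\Car$ is nilpotent on the layers with $j<m$. If
  $g=0$, those layers vanish.

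  For the converses, localize at $\pp$. This kills $\tau_j$ for $j<m-1$,
  leaving
  $$ \left(\omega_{R_m}/\tau(\omega_{R_m})\right)_\pp
  =(\tau_{m-1})_\pp\otimes H^0(K), $$
  where $(\tau_{m-1})_\pp\neq0$. The image of $\Car^e$ on this module is
  $(\tau_{m-1})_\pp\otimes\Car^eH^0(K)$. So $\Car$ is onto here only if $C$
  is ordinary, it is nilpotent only if $C$ has $p$-rank zero, and the module
  vanishes only if $g=0$.
\end{proof}

\begin{proof}[Proof of part (4), and of corollary \ref{cor:elliptic}]
  For $g=0$, $R_m$ is split by \cite{CMSV}. For a supersingular elliptic
  curve, $(R_m)_\pp$ is not $F$-injective, so is not split.

  Let $C$ be ordinary elliptic. Choose a nonzero regular $1$-form $\theta$
  with $\Car\theta=\theta$. Then $[\theta]$ trivializes $\calW_m$, so it
  freely generates $\omega_{R_m}$. By (\ref{eq:bracket}),
  $$ \varphi(f):=\Car(f[\theta])/[\theta] $$
  is a splitting of $R_m$. The submodule $\Omega_{j+1}$ is $[\theta]$ times
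  the ideal of $X_j$, so $\varphi$ preserves that ideal. Since $S$ is free
  over $S^p$ with a basis containing $1$, $\varphi$ lifts to a splitting of
  $S$. Taking $m=\lfloor(d-1)/2\rfloor$ gives corollary \ref{cor:elliptic}.

  Finally let $g\geq2$, and suppose that $(R_m)_\pp$ has a splitting
  $\varphi$. It corresponds to a rational section $\sigma$ of
  $\omega_Y^{1-p}$ \cite[section 1.3]{BK}. By lemma \ref{lem:birational},
  $\sigma$ is regular off $Z$ over a neighborhood of $\pp$. Let $b$ be its
  order along $Z$. If $b\geq p$, then $\varphi$ maps the local ring of $Y$
  along $Z$ into its maximal ideal, contradicting $\varphi(1)=1$. So
  $b\leq p-1$.

  For general $(\xi',\lambda)\in Y_{m-1}$, consider the curve
  $\{(\xi'+y,\lambda):y\in C\}$. These curves sweep out $Z$, and each is
  contracted by $\pi$. So $\sigma$ restricts on a general one to a nonzero
  regular section of
  $$ \omega_Y^{1-p}(-bZ)=T(K)^{1-p}\otimes A^{-(p-1-b)}. $$
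  On this curve $T(K)$ has degree $2g-2>0$. The sequence
  $0\to P(-\xi')|_y\to P|_{\xi'+y}\to P|_{\xi'}\to0$ shows that $N(P)$ has
  degree $\deg P-m+1$ for any line bundle $P$, so $A$ has degree
  $d-2m+2>0$. Thus the displayed bundle has negative degree, a contradiction.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:complex}]
  Spread out $Y_m\to X_m$ as well. Over a dense open subset of the base,
  this map is surjective and the fibers of $X_m$ are geometrically reduced.
  There the geometric fibers of $X_m$ are the secant cones of the fibers of
  $C$, and theorem \ref{thm:classify} part (1) applies.
\end{proof}

\section{Examples}

\subsection{Genus two}

Let $g=2$ and $d\geq2m+3$. The layers of $\omega_{R_m}$ are
$\tau_j^{\oplus(m-j+1)}$ for $j=0,\ldots,m$. If $C$ has $p$-rank $2$, then
$R_m$ is $F$-injective but not split. If $C$ has $p$-rank $0$, it is
$F$-nilpotent but not $F$-injective. If $C$ has $p$-rank $1$, it has none
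of the four properties.

\subsection{Elliptic curves of odd degree}

Let $g=1$ and $d=2m+1$. Then $X_m$ is a hypersurface in a space of
dimension $d$. Its canonical module is freely generated in degree $0$, so
the hypersurface has degree $d$. For $m=1$ it is the cone over a plane
cubic, and for $m=2$ the cone over a singular quintic threefold. By theorem
\ref{thm:filtration}, $\Car$ acts on the generator by the $m$th power of
the Hasse invariant of $C$.

When $(C,L)$ is defined over $\FF_p$, we can check this by counting points.
The $\lambda\in X_m(\FF_p)$ with a given $\xi_\lambda=\xi$ form a torsor
under the units of $\calO_\xi$. An Euler product gives
$$ \sum_\xi|\calO_\xi^\times|\,u^{\deg\xi}=\zeta(pu)/\zeta(u),
\qquad \zeta(u)=\frac{1-au+pu^2}{(1-u)(1-pu)}, $$
where $a=p+1-|C(\FF_p)|$. So $|X_m(\FF_p)|$ is the coefficient of $u^m$ in
$\zeta(pu)/((1-u)\zeta(u))$, which is congruent to $a^m$ mod $p$. By
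\cite[theorem 1]{Knutson}, a hypersurface of degree $d$ in $d$ variables is
Frobenius split if its number of $\FF_p$-points is prime to $p$. This
recovers the splitting of $X_m$ for ordinary $C$ in this case.

\end{document}
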